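# Equivalence of approximation by equivariant and fully-connected networks for all permutation groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fully-connected network can be made equivariant under a finite group $G$ by replacing each neuron with $|G|$ neurons. This is affordable for translations, but not for most permutation groups. We determine the true cost of equivariance for every permutation group, up to a quasi-polynomial transformation. It is the size $\sigma(G)$ of the smallest equivariant architecture that distinguishes different orbits. If a fully-connected ReLU network with $W$ weights approximates an invariant function of $n$ variables uniformly, then an equivariant network with $(2n-1)W+2^{(\log\sigma(G))^{O(1)}}$ weights does so with an arbitrarily small additional error. For $L^p$ errors with $p<\infty$, the factor $2n-1$ can be dropped. Conversely, some invariant function has a fully-connected network of size quasi-polynomial in $n$ but needs $\sigma(G)$ neurons in every equivariant network. The main step shows that equivariant networks which can distinguish all orbits can also select a representative of each orbit, at quasi-polynomial cost.

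## 1. Introduction

Many successful network architectures have a symmetry built into each layer: translations for images, and permutations for sets and graphs. Approximation theory, however, is developed mainly for fully-connected neural networks (FNNs). Petersen and Voigtlaender [20] connected the two settings for convolutional networks. They turn an FNN into an equivariant network by replacing each neuron with $|G|$ neurons that share their weights. For translations of an image, $|G|$ is the number of pixels. For permutations of $m$ points it is $m!$, and the resulting network is far too large.

One cost of equivariance is unavoidable. The hidden layers must be rich enough to distinguish inputs that are not symmetric copies of each other. This *separation power* has been studied extensively, and it is known to govern universality. By itself, it gives no useful bound on the size needed for a particular function.

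We show that separation is essentially the only cost of equivariance, for every permutation group and every target function.

### 1.1. Our contribution

We first describe the results for invariant functions and the uniform norm.

**Equivariant networks.** Let $G$ permute a set $I$ of $n\ge2$ input coordinates. A network is *equivariant* if $G$ permutes the neurons of each layer and all affine maps commute with these permutations. Convolutional networks, Deep Sets and tensor-based graph networks are examples. Unless stated otherwise, a shared weight is counted each time it occurs, so that size reflects the cost of evaluating the network.

**The separation number.** An *architecture* is a finite $G$-set $X$ containing $I$ and a fixed point. Its networks have layers made of copies of orbits of $X$, with arbitrary depth and arbitrarily many channels. We write $\sigma(G)$ for the least $|X|$ such that these networks distinguish any two inputs from different orbits. This is also the least size of a universal architecture (Proposition 5.3).

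One always has $\sigma(G)\le n+|G|+1$. For the symmetric group acting on point clouds, $\sigma(G)=n+1$ by the universality of Deep Sets [25].

**The equivalence.** The following is a special case of Theorem 5.1 and Proposition 5.2. Logarithms are to base 2.

**Theorem 1.1.** *There is an absolute constant $c$ such that the following hold for every $G$.*

1. *Let $\Omega\subset[0,1]^I$ and $F:\Omega\to\mathbb R$ be invariant. If an FNN with $W$ weights approximates $F$ uniformly within $\varepsilon$, then for every $\eta>0$ there is an equivariant network with at most*
$$(2n-1)\,W+2^{c(\log\sigma(G))^c}$$
*weights that approximates $F$ uniformly within $\varepsilon+\eta$.*

2. *There are an invariant set $\Omega$ and an invariant map $F:\Omega\to\mathbb R^n$ that is realised by an FNN with at most $2^{c(\log n)^c}$ weights, while every equivariant network with uniform error below $1/2$ has at least $\sigma(G)$ neurons.*

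**Remark.** 1) No regularity of $F$ is assumed, and the size bound does not involve $\varepsilon$ or $\eta$.

2) For a sequence of groups, FNNs and equivariant networks are therefore equivalent up to quasi-polynomial factors if and only if there are universal architectures of quasi-polynomial size.

**The proof idea.** We want the equivariant network to write a representative of the orbit of its input into invariant neurons, and then to run the FNN on it. Separation provides an invariant code for the orbit. The difficulty is to decode it.

Decoding would be easy if we also had the codes of a chain of partial inputs, in which the coordinates are revealed one at a time. We could then try all positions for the next coordinate and compare codes. But an equivariant network cannot choose an order of the coordinates, and there are too many partial inputs to code them all.

We show that separation restricts the symmetry group of every input. As a result, there is an order whose initial segments are described by polylogarithmically many coordinates, apart from choices among blocks that are completely interchangeable. The network tries all such descriptions. It leaves the remaining choices random and computes the exact code from low-order marginals, without ever making a choice.

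### 1.2. Related work

The construction in [20] uses the regular representation of $G$, as does the universality theorem in [21]. Universality and its relation to separation are studied in [5, 16, 19], without bounds relative to the size of an FNN for the same function. Siegel, Hordan, Lawrence, Syed and Dym [24] show that several specific architectures attain the FNN rates on Hölder classes of order at most one. They suggest that a finer analysis is needed to detect gaps between equivariant and unconstrained models. Theorem 1.1 provides such an analysis for permutation groups.

Applying an FNN to a canonical representative is an established idea [12], and so is the obstruction caused by its discontinuity [8]. We handle the discontinuity with a median, as in [14]. The new point is that the representative is computed by equivariant layers, using only the assumption of separation.

Immerman and Lander [11] and Gurevich [10] derive canonical forms from complete invariants of coloured structures. Their algorithms make arbitrary choices, which equivariant networks cannot do. Lichter and Schweitzer [13] obtain a similar implication for a logic with a choice operator. Canonisation without choices is known for two-variable counting logic [18] and for particular graph classes [9]. Rosenbluth and Grohe [22] use a variant of the former to simulate message-passing-invariant algorithms by recurrent graph networks with polynomial overhead. To our knowledge, no such result was available for general permutation groups.

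Lemma 4.3 adapts the construction of Cai, Fürer and Immerman [4] and the support method for symmetric circuits [1, 6]. The recursion over orbits and blocks follows Luks [15], and we use results of Babai [2, 3].

### 1.3. Limitations

Unlike [20], we use the ReLU throughout, add layers, and allow an extra error $\eta>0$, which affects the magnitude of the weights. The quasi-polynomial bound uses hidden layers indexed by powers $X^k$ with $k$ polylogarithmic. Within $X$ itself, we obtain the same rates with an unspecified additive constant. We do not know whether the overhead can be made polynomial in $\sigma(G)$. The group theory that we cite depends on the classification of finite simple groups.

### Structure of the paper

Sections 2 and 3 introduce the two types of networks. Section 4 constructs canonical forms. Section 5 derives the transference principle, its converse, and the equivalence of approximation rates.

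## 2. Fully-connected neural networks

Throughout, $\varrho(t)=\max\{0,t\}$ acts componentwise, and $[m]=\{1,\dots,m\}$.

**Definition 2.1.** An *FNN* $\Phi=(V_1,\dots,V_L)$ is a sequence of affine maps $V_\ell:\mathbb R^{Y_{\ell-1}}\to\mathbb R^{Y_\ell}$, where the $Y_\ell$ are finite sets and $Y_0=I$. Its realisation $V_L\circ\varrho\circ\dots\circ\varrho\circ V_1$ is also denoted by $\Phi$. The number of *weights* $W(\Phi)$ counts the non-zero entries of all matrices and biases. The number of *neurons* is $N(\Phi)=\sum_{\ell=0}^L|Y_\ell|$.

**Remark 2.2.** We use the following standard facts.

- A bounded quantity passes through $\varrho$ if we add a constant and subtract it in the next layer. On bounded domains, networks can thus be composed, run in parallel, and made to retain intermediate results.
- Minima, maxima and Boolean gates have networks of constant size. Hence an algorithm with running time $T$, on bit strings of a fixed length at most $T$, has a network of size $T^{O(1)}$.
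- Every function on a finite set is realised by an FNN: project injectively to a line and interpolate. On $[m]$, this takes $O(m)$ weights per output.

## 3. Equivariant neural networks

For a finite $G$-set $Y$, the group acts on $\mathbb R^Y$ by $(gx)_{gy}=x_y$.

**Definition 3.1.** A network $\Psi=(V_1,\dots,V_L)$ is *equivariant* if each $Y_\ell$ is a $G$-set and each $V_\ell$ commutes with $G$. It is *invariant* if, in addition, $G$ acts trivially on $Y_L$. The number of *free parameters* $W_{\rm eq}(\Psi)$ counts the $G$-orbits of non-zero entries.

Equivariant networks can apply the same FNN at every element of a $G$-set, which we call *lifting*. They can copy values along an equivariant map, sum over the fibres of such a map, and use constants that depend on the orbit of a neuron.

**Definition 3.2.** An *architecture* is a finite $G$-set $X$ containing $I$ and a fixed point $*$. An *$X$-network* is an equivariant network whose index sets are disjoint unions of copies of orbits of $X$. We call $X$ *separating* if any two points of $[0,1]^I$ in different orbits receive different values from some invariant $X$-network. The least size of a separating architecture is denoted by $\sigma(G)$.

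The architecture $I\sqcup G\sqcup\{*\}$ is separating, because it realises $x\mapsto\sum_g\Phi(g^{-1}x)$ for every FNN $\Phi$.

Every architecture can sort its input.

**Lemma 3.3.** *There is an invariant network with $O(n^3)$ weights, using only copies of $I$ and $*$, that maps $x\in[0,1]^I$ to its sorted entries $s_1\le\dots\le s_n$.*

*Proof.* Suppose that $s_1,\dots,s_k$ are known, and put $s_{n+1}=t_0=1$. For $0\le l<n-k$, define
$$t_{l+1}=\frac{\sum_{i\in I}\min\{x_i,t_l\}-(s_1+\dots+s_k)-l\,t_l}{n-k-l}.$$
If $s_{k+1}\le t_l\le s_{n-l+1}$, then $t_{l+1}$ is the mean of $\min\{s_i,t_l\}$ over $k<i\le n-l$. Hence $s_{k+1}\le t_{l+1}\le s_{n-l}$. By induction, $t_{n-k}=s_{k+1}$. In total there are $O(n^2)$ steps with $O(n)$ weights each. ∎

We next express separation through colour refinement. A *colouring* $\xi$ assigns a bit string to each point of $I$. Its stabiliser in $G$ is $\operatorname{Aut}(\xi)$. Number the orbits of $G$ on $X\times X$, and let $o(y,y')$ be the number of the orbit of $(y,y')$.

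**Definition 3.4.** The *signature* of $y\in X$ in round $0$ is $(o(y,y),\xi(y))$, with the second entry omitted if $y\notin I$. Let $c_r(y)$ be the rank of the signature of $y$ among the distinct signatures of round $r$. The signature of $y$ in round $r+1$ is the integer vector formed by the indicator vector of $c_r(y)$ and the counts
$$\#\{y'\in X:\ o(y,y')=o,\ c_r(y')=\gamma\}\qquad\text{for all }o,\gamma.$$
The *transcript* $\operatorname{tr}(\xi)$ is the sorted list of signatures, with multiplicities, for each of the rounds $0,\dots,|X|$.

The signature of $gy$ for $g\xi$ equals that of $y$ for $\xi$. In particular, $\operatorname{tr}$ is invariant.

**Proposition 3.5.** *If $X$ is separating and $\operatorname{tr}(\xi)=\operatorname{tr}(\xi')$, then $\xi'\in G\xi$.*

*Proof.* Embed the colours in $[0,1]$. The partitions defined by $c_0,c_1,\dots$ refine each other and stop changing after at most $|X|-1$ steps. The transcript therefore determines, for each final colour, the initial signature of its elements $y$. It also determines the number of $y'$ with any given value of $o(y,y')$ and any given final colour.

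The weights of an $X$-network between two channels depend only on $o(y,y')$. By induction over the layers, the value of each channel at $y$ is a function of the final colour of $y$, and this function is the same for $\xi$ and $\xi'$. A fixed point of $X$ is identified by its initial signature. So all invariant $X$-networks agree on $\xi$ and $\xi'$. ∎

## 4. Canonical forms by equivariant networks

In this section, $X$ is a separating architecture and $\lambda=\lceil\log|X|\rceil+3$. We call a quantity *small* if it is at most $2^{\lambda^{O(1)}}$, and a tuple *short* if its length is $\lambda^{O(1)}$. All implied constants are absolute.

**Theorem 4.1.** *There is an invariant network of small size whose $n$ outputs, on every input $x\in[2n]^I$, list the coordinates of an element of $Gx$.*

Because the network is invariant, this element is a canonical form of $x$.

### 4.1. Computing with tables

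A *table* stores a bit string at every tuple in $X^k$. The initial table stores the input on $I$. We allow two operations.

- *Local step.* Run the same algorithm at every tuple $z$. It may read the values of $o$ on pairs of entries of $z$, and the strings stored at tuples formed from specified positions of $z$. It may also use fixed data that do not depend on $z$ or the input.
- *Collection.* Store at $z$ the sorted list of the strings stored at $(z,z')$, where $z'$ ranges over $X^l$.

A procedure is *admissible* if it has a small number of operations, its tuples are short, and its string lengths and local running times are small.

**Lemma 4.2.** *Every admissible procedure is realised by an equivariant network of small size.*

*Proof.* A local step consists of copying along coordinate maps and applying a lifted Boolean circuit.

For a collection, compare at $(z,z',z'')$ the strings stored at $(z,z')$ and $(z,z'')$. Summation over $z''$ gives the numbers of smaller and of equal strings. These determine which positions of the sorted list are occupied by the string at $(z,z')$. Each bit of the list is then the minimum of $1$ and the number of $z'$ that place a $1$ there. ∎

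An admissible procedure can be run simultaneously for all values of a short tuple of *parameters*, by prefixing that tuple to all indices. Computing the transcript of a stored colouring is admissible. So is computing the connectivity relation of a stored graph on $I$.

To *mark* a subset of $I$ means to append its indicator to the current colouring. The *label* of a point or pair with respect to $\zeta$ is the transcript of $\zeta$ with its entries marked in turn. By Proposition 3.5, two points or pairs have equal labels exactly when they lie in the same orbit of $\operatorname{Aut}(\zeta)$. Computing labels is admissible.

### 4.2. The symmetry groups of colourings

We use three results on permutation groups.

**(G1)** [7, Theorem 5.2B] *If $m>8$ and $1\le k\le m/4$, then every subgroup of $\operatorname{Sym}(m)$ of index less than $\binom mk$ contains $\operatorname{Alt}([m]\setminus\Delta)$ for some $\Delta$ with $|\Delta|<k$.*

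With $k=\lambda$, this applies to every subgroup $H\le\operatorname{Alt}(m)$ of index at most $|X|$, provided $m\ge4\lambda$. Alternating groups on two overlapping sets of size at least three generate the alternating group on the union. Hence there is a unique smallest such $\Delta$, which we call the *support* of $H$.

**(G2)** [17, Theorem 1.1] *A primitive group $Q$ of degree $u$ has order less than $u^{1+\log u}$, or is one of four Mathieu groups, or satisfies $\operatorname{Alt}(m)^d\le Q\le\operatorname{Sym}(m)\wr\operatorname{Sym}(d)$, acting on $d$-tuples of $a$-element subsets of $[m]$ with $1\le a\le m/2$.*

**(G3)** [2, Unaffected Stabilizers Theorem] *Let $H$ be a permutation group of degree $u$, and let $\varphi:H\to\operatorname{Sym}(m)$ be a homomorphism whose image contains $\operatorname{Alt}(m)$. If $m>\max\{8,2+\log u\}$, then some point stabiliser $H_\omega$ satisfies $\varphi(H_\omega)\not\supseteq\operatorname{Alt}(m)$.*

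Put $t=6\lambda$ and $M=16t^2$. The *rook's graph* on $R\times C$ joins two cells that agree in exactly one coordinate. Separation excludes large graphs of this kind.

**Lemma 4.3.** *Let $P=\operatorname{Aut}(\zeta)$ for a colouring $\zeta$. Let $\pi$ be a $P$-equivariant map from a $P$-invariant subset of $I$ onto the vertices of a graph $Z$ on which $P$ acts. Then $Z$ contains no induced rook's graph $R\times C$ with $|R|,|C|\ge M$ on which every element of $\operatorname{Alt}(R)\times\operatorname{Alt}(C)$ is induced by an element of $P$.*

*Proof.* Suppose otherwise. We construct two inequivalent colourings with the same transcript.

*The colourings.* Let $(V,E)$ be the $t\times t$ toroidal grid, and let $E(v)$ be the set of the four edges at $v$. After shrinking $R$ and $C$, identify
$$R=E\times\mathbb F_2\times[2],\qquad C=\{(v,\beta):v\in V,\ \beta\in\mathbb F_2^{E(v)}\}.$$
Let $P'$ be the setwise stabiliser of $R\times C$ in $P$. Since $|R|=8t^2\ne16t^2=|C|$, it acts on the rook's graph by permuting rows and columns.

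For $\alpha\in\mathbb F_2^V$, define $\xi_\alpha$ from $\zeta$ as follows. To the colour of each point that $\pi$ maps to the cell $((e,b,i),(v,\beta))$, append
$$\Big(e,\ i,\ v,\ \ \alpha_v+\sum_{f\in E(v)}\beta_f,\ \ \mathbb 1[e\in E(v)\text{ and }\beta_e=b]\Big).$$
To all other colours, append a separate symbol.

A vector $g\in\mathbb F_2^E$ acts on rows by $b\mapsto b+g_e$ and on columns by $\beta\mapsto\beta+g|_{E(v)}$. Both permutations are even, so they are induced by an element of $P'$. Any such element maps $\xi_\alpha$ to $\xi_{\alpha+\partial g}$, where $(\partial g)_v=\sum_{e\in E(v)}g_e$.

Conversely, an element of $G$ mapping $\xi_0$ to $\xi_\alpha$ lies in $P'$ and preserves $e$, $i$ and $v$. On the rows with $i=1$ it acts as some $g\in\mathbb F_2^E$. The last colour entry forces it to act as $g$ on the columns, and the fourth then gives $\alpha=\partial g$. Thus $\sum_v\alpha_v=0$.

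Write $\xi^w$ for the colouring in which $\alpha$ is the indicator of $w\in V$. We have shown that $\xi^w\notin G\xi_0$.

*Supports.* For $y\in X$, consider the permutations in $\operatorname{Alt}(R)\times\{1\}$ induced by the stabiliser $P'_y$. They form a subgroup of index at most $|X|$, with a support $\Delta_R(y)$. Define $\Delta_C(y)$ in the same way.

Let $S(y)\subset V$ consist of the endpoints of the edges occurring in $\Delta_R(y)$ and the vertices occurring in $\Delta_C(y)$. Then $|S(y)|<3\lambda$. By uniqueness of supports, every element of $P'$ that induces some $g\in\mathbb F_2^E$ preserves each of the sets $X_S=\{y:S(y)=S\}$.

Call $w$ *free* for $S$ if neither of the two grid lines through $w$ meets $S$. Since $t=6\lambda$, any two sets $S(y),S(y')$ have a common free vertex.

*The transcripts.* We prove two statements by induction over the rounds:

- (i) If $w$ is free for $S(y)$, then $y$ has the same signature for $\xi^w$ and $\xi_0$.
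- (ii) All $\xi^w$ have the same multiset of signatures as $\xi_0$.

In each round, (i) implies (ii). Indeed, the $\xi^w$ are mapped to each other by elements that preserve $X_S$. So their multisets of signatures on $X_S$ agree, and we may take $w$ free for $S$.

In round $0$, the signatures of $y$ can differ only if $\pi(y)$ lies in a column $(w,\beta)$. This column is fixed by $P'_y$ and hence belongs to $\Delta_C(y)$. Then $w$ is not free for $S(y)$, which proves (i).

For the induction step, let $w$ be free for $S(y)$, and fix a non-empty $X_S$. Choose $w'$ free for both $S(y)$ and $S$. Let $g$ be the indicator of a path from $w$ to $w'$ along the horizontal line through $w$ and the vertical line through $w'$. This path avoids $S(y)$, so $g$ fixes $\Delta_R(y)$ and $\Delta_C(y)$ pointwise.

Hence $g$ is induced by an element of $P'_y$. That element preserves $X_S$ and maps $\xi^w$ to $\xi^{w'}$. The multiset of pairs $(o(y,y'),c_r(y'))$ with $y'\in X_S$ is therefore the same for $\xi^w$ and $\xi^{w'}$. By induction, it equals the multiset for $\xi_0$. Also $c_r(y)$ agrees for $\xi^w$ and $\xi_0$. Taking the union over $S$ proves (i).

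Thus $\operatorname{tr}(\xi^w)=\operatorname{tr}(\xi_0)$, contradicting Proposition 3.5. ∎

It follows that every system of blocks is either easy to fix or completely interchangeable.

**Lemma 4.4.** *Let $P=\operatorname{Aut}(\zeta)$, and let $\mathcal B$ be a $P$-invariant partition of an orbit of $P$ in $I$. Suppose that $|\mathcal B|\ge2$ and that $P$ acts primitively on $\mathcal B$. Then one of the following holds.*

- *(a) There are $O(\lambda^4)$ blocks such that every element of $P$ stabilising each of them stabilises every block.*
- *(b) We have $|\mathcal B|\ge4M$, and for each $B\in\mathcal B$ the pointwise stabiliser of $B$ in $P$ induces all even permutations of $\mathcal B\setminus\{B\}$.*

*Proof.* Let $Q$ be the group induced on $\mathcal B$. Fixing a block that is moved at least halves the order of the group, so (a) holds if $\log|Q|=O(\lambda^4)$. By (G2), only the wreath product case with $m\ge4M$ remains; note that $d\le\lambda$.

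Join two $d$-tuples of subsets if they differ by the exchange of one element in one component. This graph is $Q$-invariant.

- If $d\ge2$, vary one element in each of two components and keep everything else fixed.
- If $d=1$ and $a\ge2$, vary two elements over disjoint $M$-element sets and keep the other $a-2$ fixed.

Both cases give a rook's graph excluded by Lemma 4.3. Hence $d=a=1$ and $Q\supseteq\operatorname{Alt}(\mathcal B)$.

Fix $B\in\mathcal B$, and let $\varphi$ be the action of its setwise stabiliser on $\mathcal B\setminus\{B\}$. The pointwise stabiliser of $B$ is a normal subgroup of the setwise stabiliser. Its image under $\varphi$ therefore contains the alternating group, as required in (b), or is trivial.

Suppose that it is trivial. Then $\varphi$ factors through the action on $B$. By (G3), there is $\omega\in B$ for which the even permutations in $\varphi(P_\omega)$ form a proper subgroup of the alternating group. Its index is at most $|B|$, so it has a support $\Delta$ with $1\le|\Delta|<\lambda$. The group $P_\omega$ preserves $\Delta$.

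Consequently, $\pi(g\omega)=(gB,g\Delta)$ is well defined for $g\in P$. Its image consists of all pairs $(B',\Delta')$ with $|\Delta'|=|\Delta|$ and $B'\notin\Delta'$. Join two pairs if they agree in exactly one component. Now vary $B'$ and one element of $\Delta'$ over disjoint sets of $M$ blocks, keeping the rest of $\Delta'$ fixed. This again contradicts Lemma 4.3. ∎

### 4.3. Transcripts of random colourings

The next lemma computes the transcript of a colouring that is not stored in any table. For a tuple $\bar\omega$ of points, $\xi(\bar\omega)$ denotes the tuple of their colours.

**Lemma 4.5.** *Let $k=\lambda^{O(1)}$, and let $\xi$ be a random colouring with colours in $\{0,\dots,2n\}$. Assume that*

1. *all possible values of $\xi$ lie in a single $G$-orbit;*
2. *for every $y\in X$ there is $\bar\omega\in I^k$ such that $\xi(\bar\omega)$ determines $c_r(y)$ for all $r$.*

*Suppose that a table stores the distribution of $\xi(\bar\omega)$ at each $\bar\omega\in I^{3k}$, as fractions with a common denominator of small bit length. Then an admissible procedure computes $\operatorname{tr}(\xi)$.*

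*Proof.* Call $\bar\omega\in I^k$ a *certificate* for $y$ in round $r$ if $\xi(\bar\omega)$ determines the signature of $y$ in that round. For each $y$, we maintain a non-empty set of certificates. At $(y,\bar\omega)$ we store the corresponding function from colour tuples to signatures. In round $0$, we use $(y,\dots,y)$ if $y\in I$, and all tuples otherwise.

Suppose that these data are available for round $r$. Every certificate for $y$ yields the distribution of its signature, so collecting over the certificates makes this distribution available at $y$. Summing over $y$ gives the expected multiplicity of each signature. By (1), this is its actual multiplicity. We thus obtain round $r$ of the transcript, and with it the ranks $c_r$.

Now consider an event of positive probability of the form
$$\mathcal E=\{\xi(\bar\omega)=\bar a,\ \xi(\bar\omega')=\bar a'\},\qquad\bar\omega,\bar\omega'\in I^k.$$
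Any certificate for $y'$, together with the stored marginals of order $3k$, yields $\mathbb P[c_r(y')=\gamma\mid\mathcal E]$. The answer does not depend on the certificate. Summation over $y'$ then gives the conditional expectation, given $\mathcal E$, of the signature of $y$ in round $r+1$.

The tuple $\bar\omega$ is a certificate in round $r+1$ if and only if, for each $\bar a$, this expectation does not depend on $(\bar\omega',\bar a')$. Necessity is clear. For sufficiency, take $\bar\omega'$ from (2); the conditional expectations are then the actual signatures.

We test this condition by collecting over $\bar\omega'$. This finds all certificates and their functions, and by (2) there is at least one for each $y$. All tuples are short, and there are only $(2n+1)^{3k}$ colour tuples, so the procedure is admissible. ∎

### 4.4. Proof of Theorem 4.1

For $U\subset I$, let $x^U$ be the colouring that equals $x$ on $U$ and $0$ elsewhere.

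**Step 1: An order on $I$.** We build an ordered tree, for the analysis only. Each node other than the root is a pair $(\zeta,O)$, where $\zeta$ arises from $x$ by marking and $O$ is an orbit of $\operatorname{Aut}(\zeta)$. The children of the root are the pairs $(x,O)$, ordered by the labels of the orbits.

A node with $|O|=1$ is a leaf. Otherwise, choose a partition $\mathcal B$ of $O$ as in Lemma 4.4 and proceed according to its two cases.

- *Fixing step, case (a).* Mark the $O(\lambda^4)$ blocks in turn, obtaining $\zeta'$. The children are the pairs $(\zeta',O')$, where $O'$ ranges over the orbits of $\operatorname{Aut}(\zeta')$ in $O$, ordered by their labels.
- *Alternating step, case (b).* For each $B\in\mathcal B$, create the child $(\zeta',B)$, where $\zeta'$ is $\zeta$ with $B$ marked. Order these children arbitrarily.

The orbits of the children partition $O$ and have size at most $|O|/2$. The leaves therefore define a linear order on $I$. Let $\emptyset=U_0\subset\dots\subset U_n=I$ be its initial segments.

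**Step 2: The initial segments.** Fix a leaf $\omega$, with path $(\zeta_0,O_0),\dots,(\zeta_D,O_D)$. Then $D<\lambda$. Let $\mathcal B_i$ be the partition chosen at level $i$, and put $P_i=\operatorname{Aut}(\zeta_i)$.

The set of predecessors of $\omega$ is the union of the orbits of all earlier siblings along the path. The siblings at the root and at fixing steps contribute a set $U'$. It is determined by comparing labels and is invariant under $P_D$. At an alternating step $i$, let $B_i$ be the block containing $\omega$. The earlier siblings are some $j_i$ blocks of $\mathcal B_i'=\mathcal B_i\setminus\{B_i\}$.

Replace these blocks by a uniformly random $j_i$-element subset of $\mathcal B_i'$, independently for each alternating step. Let $U$ be the union of $U'$ and the selected blocks. The actual set of predecessors is one possible value of $U$. We claim that $x^U$ satisfies both assumptions of Lemma 4.5, with $k=\lambda^2$.

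Let $K_i$ be the pointwise stabiliser of $B_i$ in $P_i$. All later marks and blocks are subsets of $B_i$. Hence $K_i\le P_D$, and $K_i$ acts trivially on $\mathcal B'_{i'}$ for $i'>i$. By Lemma 4.4(b), its commutator subgroup induces $\operatorname{Alt}(\mathcal B_i')$ at level $i$. It induces even permutations at the earlier alternating levels.

By induction over these levels, the group $K\le P_D$ generated by the commutator subgroups induces the full product
$$\prod_i\operatorname{Alt}(\mathcal B_i').$$
Thus $K$ is transitive on the possible values of $U$. Since $K$ fixes $x$, assumption (1) follows.

For $y\in X$, the image of the stabiliser $K_y$ has index at most $|X|$ in this product. Applying (G1) to its intersection with each factor shows that it contains $\prod_i\operatorname{Alt}(\mathcal B_i'\setminus\Delta_i)$, where $|\Delta_i|<\lambda$. Two values of $U$ that agree on all blocks in $\bigcup_i\Delta_i$ are therefore related by an element of $K_y$. They give the same $c_r(y)$ for all $r$. Taking one point from each of these blocks proves assumption (2).

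**Step 3: A list of transcripts.** The data in Step 2 have a short description.

The partition $\mathcal B_i$ is the finest $P_i$-invariant partition of $O_i$ in which $\omega$ and at most $\lambda$ further points lie in one block. To find such points, repeatedly add a point of the desired block that is not yet in the block of $\omega$. Each addition at least doubles the block size. Given these points $\omega'$, the blocks are the connected components of the graph whose edges are the pairs with the same label as some $(\omega,\omega')$.

A description thus consists of:

- the point $\omega$, the points specifying the partitions, and one point of each marked block;
- the depth $D$, the type of each step, the number of points used at each step, and the integers $j_i$.

The first item is a short tuple of parameters. The second has a small number of possible values.

From a description, an admissible procedure computes the colourings $\zeta_i$, the orbits $O_i$, the partitions and the set $U'$. It also computes the marginals of $x^U$. Indeed, a consistent requirement that $u$ given blocks of $\mathcal B_i'$ are selected and $v$ others are not has probability
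$$\binom{|\mathcal B_i'|-u-v}{j_i-u}\Big/\binom{|\mathcal B_i'|}{j_i},$$
and different levels are independent. Lemma 4.5 then yields $\operatorname{tr}(x^U)$.

Run this procedure for *all* candidate descriptions, under the time and length bounds that hold for valid ones. Invalid descriptions may produce arbitrary strings. Collect all results at the empty tuple and add $\operatorname{tr}(x)$. We obtain an invariant list $\mathcal L$ of small length that contains $\operatorname{tr}(x^{U_l})$ for every $0\le l\le n$.

**Step 4: Reconstruction.** The rest is one local step at the empty tuple, with the function $o$ as fixed data. We maintain a set of explicit colourings, initially containing only the zero colouring.

In each of $n$ rounds, replace one zero entry of a current colouring by a colour in $[2n]$, in all possible ways, and compute the transcripts. For each transcript that occurs in $\mathcal L$, keep the lexicographically first colouring producing it. Discard all others. The set then has at most $|\mathcal L|$ members, so the running time is small.

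After round $l$, the set contains an element of $Gx^{U_l}$. To see this, suppose that it contains $gx^{U_l}$. Then $gx^{U_{l+1}}$ is generated in the next round, and its transcript lies in $\mathcal L$. The colouring kept for this transcript belongs to $Gx^{U_{l+1}}$ by Proposition 3.5.

After round $n$, output the colouring with transcript $\operatorname{tr}(x)$. It lies in $Gx$, and Lemma 4.2 gives the network. ∎

## 5. Approximation rates of equivariant networks

### 5.1. The transference principle

Let $J$ be either $\{*\}$ or an orbit in $I$, and fix $j_0\in J$. Let $\Omega\subset[0,1]^I$ be invariant. For $F:\Omega\to\mathbb R^{[q]\times J}$, write $F_j:\Omega\to\mathbb R^q$ for its components. If $F$ is equivariant, then
$$F_j(x)=F_{j_0}(gx)\qquad\text{whenever }gj=j_0.\tag{1}$$

For $p=\infty$, let $\|\cdot\|_p$ be the supremum over $\Omega$ and all output coordinates. For $0<p<\infty$, fix a finite invariant Borel measure $\mu$ on $\Omega$, assume that $\Omega$ and $F$ are measurable, and put $\|F\|_p^p=\int_\Omega\|F(x)\|_{\ell^p}^p\,d\mu(x)$. Set $\kappa=2n-1$ if $p=\infty$, and $\kappa=1$ otherwise.

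**Theorem 5.1.** *There is an absolute constant $c$ such that the following holds with $\Lambda=2^{c(\log\sigma(G))^c}$. Let $F$ be equivariant, and let $\Phi$ be an FNN with $L$ layers and $\|\Phi-F_{j_0}\|_p\le\varepsilon$. For every $\eta>0$, there is an equivariant network $\Psi$ with at most $L+\Lambda$ layers such that*
$$\|\Psi-F\|_p\le|J|^{1/p}\varepsilon+\eta,$$
$$W_{\rm eq}(\Psi)\le\kappa\,W(\Phi)+q\Lambda,\qquad W(\Psi)\le|J|\,\kappa\,W(\Phi)+q\Lambda.$$

**Remark.** 1) For invariant functions, $|J|=1$. If also $p<\infty$, the cost of equivariance is purely additive, even when shared weights are counted with multiplicity.

2) Every equivariant network is an FNN, so transference in the opposite direction costs nothing in terms of $W$.

*Proof.* Choose a separating architecture of size $\sigma(G)$.

*A decoder.* There is an equivariant network of small size that, for $u\in[n]^I$ and at each $j\in J$, outputs $gu$ for some $g$ with $gj=j_0$. For $J=\{*\}$, this is Theorem 4.1. Otherwise, apply that theorem in parallel to the inputs $u+n\mathbb 1_{\{j\}}$. In each output, move the entry exceeding $n$ to position $j_0$ by a fixed element of $G$, and subtract $n$ from it.

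*Quantisation.* Compute the sorted entries $s_k$ of $x$ by Lemma 3.3, and call the differences $s_{k+1}-s_k$ the *gaps*. Let $\theta(t)=\varrho(t-1)-\varrho(t-2)$. For $\tau>0$, put
$$u_i=1+\max_{1\le k<n}\ k\cdot\theta\Big(\frac{\varrho(x_i-s_k)-\varrho(x_i-s_{k+1})}{\tau}\Big).$$
The numerator equals $s_{k+1}-s_k$ if $x_i\ge s_{k+1}$, and $0$ otherwise.

Call $\tau$ *good* for $x$ if no gap lies in $(\tau,2\tau)$. In that case $u\in[n]^I$, and $s_{u_i}$ is reached from $x_i$ by descending through gaps of size at most $\tau$. Hence $|x_i-s_{u_i}|\le n\tau$. If no gap lies in $(0,2\tau)$, then $s_{u_i}=x_i$.

Let $u'$ be the output of the decoder at $j$, and compute there
$$x'_i=\min\Big\{1,\ \sum_{k=1}^n\varrho\big(s_k-|u'_i-k|\big)\Big\}.$$
We always have $x'\in[0,1]^I$. If $\tau$ is good, then $x_i'=s_{u_i'}$, and so
$$\|x'-gx\|_{\ell^\infty}\le n\tau\qquad\text{for some }g\text{ with }gj=j_0.\tag{2}$$
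This part of the network has small size, independently of $\tau$.

*The case $p=\infty$.* Use the scales $\tau_l=2^{-l}\tau_0$ for $l\in[2n-1]$. Each of the $n-1$ gaps spoils at most one scale, so at least $n$ scales are good. At each $j$, apply $\Phi$ to the $2n-1$ vectors $x'$ and take the median of each output coordinate.

The function $\Phi$ is Lipschitz. By (1) and (2), for sufficiently small $\tau_0$, every good scale gives a value within $\varepsilon+\eta$ of $F_j(x)$, for all $x\in\Omega$. The same then holds for the median.

*The case $p<\infty$.* Use one scale, and output $\Phi(hx')$ at $j$. Here $h$ is a fixed element of the stabiliser $H$ of $j_0$, and it only permutes channels.

Let $\Omega_\tau$ be the set of $x\in\Omega$ with no gap in $(0,2\tau)$. On $\Omega_\tau$ we have $x'=gx$ with $gj=j_0$. As $h$ ranges over $H$, the product $hg$ ranges over all elements sending $j$ to $j_0$. By (1), the average over $h$ of the $p$-th power of the error on $\Omega_\tau$ is at most
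$$\sum_{j\in J}\frac1{|H|}\sum_{g:\,gj=j_0}\int_\Omega\|\Phi(gx)-F_{j_0}(gx)\|_{\ell^p}^p\,d\mu(x)\le|J|\,\varepsilon^p.$$
Choose $h$ attaining at most this average. As $\tau\to0$, the measure of $\Omega\setminus\Omega_\tau$ tends to zero. The output is bounded independently of $\tau$ and $h$, and $F\in L^p(\mu)$. The remaining error therefore tends to zero.

*Size.* We use $\kappa$ copies of $\Phi$, lifted to $J$. Each of their weights contributes one free parameter and $|J|$ actual weights. The medians need $q\,n^{O(1)}$ weights, using comparators. All other parts have small size. ∎

The dependence on $\sigma(G)$ cannot be avoided. We use Babai's theorem [3] that, given generators of $G\le\operatorname{Sym}(I)$ and a string on $I$, a canonical representative of its $G$-orbit can be computed in time $2^{(\log n)^{O(1)}}$.

**Proposition 5.2.** *Let $\Omega=\{1/n,\dots,1\}^I$. There is an invariant map $F:\Omega\to\mathbb Z^n$ that is realised by an FNN with $2^{(\log n)^{O(1)}}$ weights, and such that every invariant network $\Psi$ with $\|\Psi-F\|_\infty<1/2$ has $N(\Psi)\ge\sigma(G)$. The same holds for $p<\infty$ with the counting measure.*

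*Proof.* Let $F(x)$ be the canonical representative of $nx$. The FNN is given by Remark 2.2. Under either error bound, $\Psi$ distinguishes all orbits in $\Omega$.

Let $X$ be the disjoint union of the index sets of $\Psi$, so that $|X|=N(\Psi)$. We show that $X$ is separating. Take $x,x'\in[0,1]^I$ in different orbits. If their sorted entries differ, Lemma 3.3 distinguishes them. Otherwise, apply to all entries one scalar FNN that maps their common values injectively into $\{1/n,\dots,1\}$. The resulting points lie in different orbits of $\Omega$, so $\Psi$ distinguishes them. ∎

### 5.2. Equivalence of approximation rates

If the additive constant is allowed to be large, the transference can be carried out within any given separating architecture.

**Proposition 5.3.** *Let $X$ be separating and $J=\{*\}$. Then Theorem 5.1 holds with an $X$-network $\Psi$, if $\Lambda$ is replaced by a constant depending only on the $G$-sets $I$ and $X$. In particular, an architecture is separating if and only if it is universal, that is, its invariant networks are uniformly dense in the continuous invariant functions on $[0,1]^I$.*

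*Proof.* Finitely many invariant $X$-networks distinguish all orbits in $[n]^I$, after scaling by $1/n$. Run them in parallel, and map their outputs to a representative of the orbit by interpolation. This gives a decoder. All other parts of the proof of Theorem 5.1 use only $I$ and $*$.

Universality now follows from the universal approximation theorem for FNNs. The converse holds because continuous invariant functions distinguish orbits. ∎

Thus every universal architecture attains, on invariant functions, all approximation rates of ReLU FNNs stated in terms of the number of weights. For example, let $\beta>0$, and let $F$ be an invariant function in the unit ball of $C^\beta([0,1]^I)$. By [23], an FNN with $O(\varepsilon^{-n/(2\beta)})$ weights approximates $F$ uniformly within $\varepsilon$. Proposition 5.3 gives the same bound for every universal architecture and every order of smoothness $\beta$.

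Finally, we let the dimension grow.

**Corollary 5.4.** *For a sequence of groups $G_n$ acting on $n$ coordinates, the following are equivalent.*

1. *There are universal architectures of size $2^{(\log n)^{O(1)}}$.*
2. *There is a bound $B(n)=2^{(\log n)^{O(1)}}$ with the following property. Whenever an FNN with $W$ weights approximates an invariant map $F:\Omega\to\mathbb R^q$ uniformly within $\varepsilon$, and $\eta>0$, some equivariant network with at most $B(n)(W+q)$ neurons does so within $\varepsilon+\eta$.*

*Proof.* By Proposition 5.3, statement (1) says that $\sigma(G_n)\le2^{(\log n)^{O(1)}}$. This implies (2) by Theorem 5.1, after deleting hidden neurons without outgoing weights. Conversely, apply (2) to the map in Proposition 5.2, with $\varepsilon=0$ and $\eta=1/3$. ∎
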